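# Complete classification of super-Poincaré and super-Euclidean r-matrices with central charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all (pseudo)real solutions of the graded classical Yang–Baxter equation that contain supercharges, for Poincaré and Euclidean superalgebras with scalar central charges, any number N of supersymmetries and any dimension D ≥ 3. For D=4 and N ≥ 2, with all central charges present, we show that the modified equation has no further solutions. We give the D=4 tables and quantize every solution containing supercharges by an explicit twist.

## 1. Introduction

The triangular r-matrices of the D=4 Poincaré algebra were classified by Zakrzewski [1], and twists for almost all of them were given by Tolstoy [2]. Supersymmetric r-matrices were then obtained by adding terms bilinear in supercharges to the entries of that list. This was done for N=1 in [3, 4]. Borowiec, Lukierski and Tolstoy [5] treated N=2 with two central charges, in Poincaré and Euclidean signature. The method produces examples, and the lists in [5] are presented there as partial.

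Later work concerns r-matrices of a prescribed type. The extended Jordanian solutions [6] were used by van Tongeren [7] to obtain unimodular deformations. Borsato and Driezen [8] classified the bosonic Jordanian solutions for $\mathfrak{psu}(2,2|4)$ and their unimodular extensions. Unimodular super-Poincaré twists have recently been applied to gauge theory [9]. We know of no complete classification of super-Poincaré or super-Euclidean r-matrices, even for N=1.

Here we solve the graded classical Yang–Baxter equation (CYBE) with no ansatz and without starting from a bosonic list. The results are the following.

i) For D=4 and N ≥ 2, with all central charges present, every solution of the modified CYBE is triangular (Theorem 1).

ii) In Lorentzian signature, for all D and N, every real solution containing supercharges is the sum of a light-cone Jordanian r-matrix and two Abelian ones (Theorem 2).

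iii) In Euclidean signature, for all D and N, the supercharges occurring in a (pseudo)real solution anticommute, and the solution is invariant under a torus (Theorem 3).

For D=4, N=2 this completes the classification begun in [5] and corrects some of its entries.

The plan of the paper is as follows. Sect. 2 describes the superalgebras and their reality conditions. In Sect. 3 we reduce the CYBE and treat the modified equation. Sects. 4 and 5 contain the two classifications and the D=4 tables, and Sect. 6 contains final remarks. The twists are constructed in Appendix A.

## 2. Poincaré and Euclidean superalgebras and their (pseudo)real forms

### 2.1. Arbitrary dimension

Let $V$ be a real Lorentzian or Euclidean space of dimension $D\ge3$, and let $\mathfrak z$ be a real Abelian algebra of central charges. Put
$$\mathfrak g_0=(\mathfrak o(V)\ltimes V)\oplus\mathfrak z .$$
We consider complex superalgebras $\mathfrak g=\mathfrak g_0^{\mathbb C}\oplus S$, where $S$ is a finite sum of spinor modules, $[V\oplus\mathfrak z,S]=0$ and $\{S,S\}\subset(V\oplus\mathfrak z)^{\mathbb C}$.

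A (pseudo)real form is an antilinear automorphism $\theta$ whose even fixed space is $\mathfrak g_0$. On $S$ it satisfies $\theta^2=1$ (conjugation) or $\theta^2=-1$ (pseudoconjugation). An antiautomorphism $\star$ of the standard type used in [5] corresponds to $\theta=-\star$ on even elements and $\theta=i\star$ on odd ones.

In Lorentzian signature we use the standard conjugation, and $S$ then denotes the real space of $\theta$-fixed supercharges. Positivity of energy means that there is $\alpha_0\in V^*$ with
$$\alpha_0(\{q,q\})>0\qquad\text{for }0\ne q\in S. \tag{2.1}$$

Write $V=\mathbb RP_+\oplus E\oplus\mathbb RP_-$, where $P_\pm$ are null, $(P_+,P_-)=-2$, and the transverse space $E$ is positive definite. The Lorentz algebra is spanned by $\mathfrak o(E)$, a boost $h$ and null rotations $n^\pm_u$. For $u,v\in E$,
$$[h,P_\pm]=\pm P_\pm,\quad [h,n_u^\pm]=\pm n^\pm_u,\quad [n^\pm_u,v]=(u,v)P_\pm,\quad [n_u^\pm,P_\mp]=2u. \tag{2.2}$$
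We write $n_u=n_u^+$ and $n_L=\{n_u:u\in L\}$.

The eigenvalues of $\operatorname{ad}h$ will be called weights. The even elements of weight $\pm1$ form $\mathbb RP_\pm\oplus n_E^\pm$, and those of weight $0$ form $\mathbb Rh\oplus\mathfrak o(E)\oplus E\oplus\mathfrak z$. The odd part splits as $S=S^+\oplus S^-$, with weights $\pm\frac12$. Hence $[n_u,S^+]=0$ and
$$\{q,q'\}=\langle q,q'\rangle P_+\qquad(q,q'\in S^+). \tag{2.3}$$
The form $\langle\,,\rangle$ is $\mathfrak o(E)$-invariant, and it is definite by (2.1). We choose the common sign of $P_\pm$ so that it is positive.

### 2.2. D=4 with all central charges

The superalgebra $\epsilon(4|N)$ has the relations
$$\{Q^a_\alpha,\bar Q_{\dot\beta b}\}=\delta^a_bP_{\alpha\dot\beta},\quad \{Q^a_\alpha,Q^b_\beta\}=\epsilon_{\alpha\beta}Z^{ab},\quad \{\bar Q_{\dot\alpha a},\bar Q_{\dot\beta b}\}=\epsilon_{\dot\alpha\dot\beta}\tilde Z_{ab}. \tag{2.4}$$
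Here $a,b=1,\dots,N$, and the antisymmetric central charges $Z^{ab}$, $\tilde Z_{ab}$ are independent. For N=1,2 these are the superalgebras of [5].

In the Poincaré case we normalize the generators so that $\theta Q^a_\alpha=\bar Q_{\dot\alpha a}$ and $P_{1\dot1}=P_+$. The internal symmetry group is $U(N)$. In the notation of [5], $n_{P_1}=e_+$, $n_{P_2}=-e'_+$ and $\mathfrak o(E)=\mathbb Rh'$.

In the Euclidean case $\theta$ commutes with $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$. It therefore preserves each chiral part $\mathbb C^2\otimes\mathbb C^N$ and acts there as
$$\theta=j\otimes c,\qquad j^2=-1, \tag{2.5}$$
with $j$ and $c$ antilinear. For the pseudoconjugation of [5], $c$ is complex conjugation up to a phase, and the internal symmetry group is $GL(N;\mathbb R)$. For a conjugation, $c^2=-1$. Internal symmetries are allowed to act on the central charges.

## 3. The graded classical Yang–Baxter equation

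### 3.1. General remarks

Put $x\wedge y=x\otimes y-(-1)^{|x||y|}y\otimes x$. An even element of $\Lambda^2\mathfrak g$ has the form
$$r=r_0+s,$$
where $r_0$ is bosonic and $s$ is a symmetric tensor in $S\otimes S$. We call $r$ (pseudo)real if $(\theta\otimes\theta)r=r$. The CYBE is
$$\mathrm{CYB}(r):=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0 .$$
The modified CYBE requires only that $\mathrm{CYB}(r)$ be $\mathfrak g$-invariant.

For $\alpha\in\mathfrak g_0^*$ put $r_0(\alpha)=(\alpha\otimes\mathrm{id})r_0$ and $\Gamma_\alpha(q,q')=\alpha(\{q,q'\})$. We regard $s$ as a map $S^*\to S$ and $\Gamma_\alpha$ as a map $S\to S^*$. We use three known facts.

i) Let $\mathfrak f$ be the image of $r_0$, called its carrier. Define a nondegenerate form on $\mathfrak f$ by $\omega(r_0(\alpha),y)=\alpha(y)$. Then $r_0$ solves the CYBE if and only if $\mathfrak f$ is a subalgebra and $\omega$ is a 2-cocycle [10].

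ii) A real unimodular Lie algebra with a nondegenerate 2-cocycle is solvable [11].

iii) If $r$ is invariant under a subalgebra $\mathfrak l\subset\mathfrak g_0$ and $\rho\in\Lambda^2\mathfrak l$, then
$$\mathrm{CYB}(r+\rho)=\mathrm{CYB}(r)+\mathrm{CYB}(\rho). \tag{3.1}$$
This is the subordination of [2, 3]. The mixed terms cancel in pairs such as $[r_{12},\rho_{13}+\rho_{23}]$.

**Lemma 1.** *The tensor $r_0+s$ solves the CYBE if and only if $r_0$ does and*
$$r_0(\alpha)\cdot s=s\,\Gamma_\alpha\,s\qquad\text{for all }\alpha\in\mathfrak g_0^*. \tag{3.2}$$
*In that case let $U$ be the image of $s$, and let $B$ be the symmetric form on $U$ inverse to $s$. Then $[\mathfrak f,U]\subset U$, $\{U,U\}\subset\mathfrak f^{\mathbb C}$, and*
$$B([x,q],q')+B(q,[x,q'])=\omega(x,\{q,q'\})\qquad(x\in\mathfrak f,\ q,q'\in U). \tag{3.3}$$

*Proof.* The tensor $\mathrm{CYB}(r)$ is even and graded antisymmetric. It is therefore determined by its bosonic component, which is $\mathrm{CYB}(r_0)$, and its component in $\mathfrak g_0\otimes S\otimes S$. For $r_0=r^{ij}x_i\otimes x_j$ and $s=s^{ab}q_a\otimes q_b$, the latter is
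$$r^{ij}x_i\otimes(x_j\cdot s)-s^{ab}s^{cd}\{q_a,q_c\}\otimes q_b\otimes q_d .$$
This gives (3.2).

For $x=r_0(\alpha)$, equation (3.2) reads $xs+sx^T=s\Gamma_\alpha s$, so $x$ preserves $U$. Multiplying by $B$ on both sides shows that the left side of (3.3) equals $\alpha(\{q,q'\})$. Taking $\alpha$ in the annihilator of $\mathfrak f$ gives $\{U,U\}\subset\mathfrak f^{\mathbb C}$, and (3.3) follows. ∎

### 3.2. Bosonic r-matrices of Euclidean type

Let $A$ be a Euclidean space and $\mathfrak t\subset\mathfrak o(A)$ an Abelian subalgebra. Then $A=A^{\mathfrak t}\oplus[\mathfrak t,A]$, where the superscript denotes invariants. Define
$$\mathcal R(\mathfrak t,A)=\Lambda^2(\mathfrak t\oplus A^{\mathfrak t})\ \oplus\ \big(\Lambda^2[\mathfrak t,A]\big)^{\mathfrak t}, \tag{3.4}$$
and write its elements as $\rho=\rho'+\rho''$. Both summands have Abelian carriers, so $\rho$ solves the CYBE by (3.1). We need the converse in both signatures.

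**Lemma 2.** *Let $\rho\in\Lambda^2(\mathfrak o(A)\ltimes A)$ solve the CYBE, and let $\mathfrak t$ be the projection of its carrier to $\mathfrak o(A)$. Then $\mathfrak t$ is Abelian, and $e^{\operatorname{ad}a}\rho\in\mathcal R(\mathfrak t,A)$ for some $a\in A$.*

*Proof.* Every $\operatorname{ad}x$ has imaginary spectrum, so the carrier $\mathfrak f$ is unimodular and hence solvable. Thus $\mathfrak t$ is a solvable subalgebra of a compact algebra, and is Abelian.

Choose $T\in\mathfrak t$ invertible on $[\mathfrak t,A]$, and lift it to $X\in\mathfrak f$. After a translation, $X\in T+A^{\mathfrak t}$. The kernel and image of $\operatorname{ad}X$ then give a splitting
$$\mathfrak f=\mathfrak f'\oplus\mathfrak f'',\qquad \mathfrak f'\subset\mathfrak t\oplus A^{\mathfrak t},\quad \mathfrak f''\subset[\mathfrak t,A].$$

Let $x\in\mathfrak f'$ and $p,p'\in\mathfrak f''$. The cocycle identity for $(x,p,p')$ shows that $\omega|_{\mathfrak f''}$ is $\mathfrak t$-invariant. For $(X,x,p)$ it gives $\omega(x,[X,p])=\omega(X,[x,p])$. Therefore
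$$\omega(x,p)=\mu([x,p]),\qquad\text{where }\mu(p)=\omega(X,T^{-1}p).$$

The kernel $K$ of $\omega|_{\mathfrak f''}$ is $\mathfrak t$-stable. Choose $k\in K$ with $\mu=(k,\cdot)$ on $K$. Then $\omega(x,k)=(k,[x,k])=0$ for all $x\in\mathfrak f'$, so $k=0$ by nondegeneracy. It follows that $\mu|_K=0$ and $\omega(\mathfrak f,K)=0$, whence $K=0$.

We can thus write $\mu=\omega(a,\cdot)$ with $a\in\mathfrak f''$. The elements $e^{-\operatorname{ad}a}x=x+[x,a]$ are $\omega$-orthogonal to $\mathfrak f''$. Hence $e^{\operatorname{ad}a}\rho\in\Lambda^2\mathfrak f'\oplus(\Lambda^2\mathfrak f'')^{\mathfrak t}$. ∎

### 3.3. The modified equation for D=4, N ≥ 2

**Theorem 1.** *For the complex superalgebra $\epsilon(4|N)$ with $N\ge2$, every even solution of the modified CYBE solves the CYBE.*

*Proof.* Let $\Phi=\mathrm{CYB}(r)$ be invariant, with bosonic component $\Phi_0$. By [1, Sect. 3], $\Lambda^2\mathfrak{io}(4)$ has no nonzero invariants. The invariants of $\Lambda^3\mathfrak{io}(4)$ are the multiples of the canonical element $\Omega\in\Lambda^2V\wedge\mathfrak o(4)$. Since $\mathfrak{io}(4)$ has no centre, $\Phi_0\in\mathbb C\Omega\oplus\Lambda^3\mathfrak z$. Every term of $\mathrm{CYB}(r_0)$ has a factor in $[\mathfrak g_0,\mathfrak g_0]=\mathfrak{io}(4)$, so $\Phi_0$ is a multiple of $\Omega$.

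By translation invariance, the mixed component of $\Phi$ lies in $(V\oplus\mathfrak z)\otimes S\otimes S$. Let $\Phi_\alpha:S^*\to S$ be its contraction with $\alpha\in(V\oplus\mathfrak z)^*$. The component in $\mathfrak g_0\otimes\mathfrak g_0\otimes S$ of the invariance under supercharges is
$$\Phi_\alpha\Gamma_{\alpha'}-\Phi_{\alpha'}\Gamma_\alpha=\operatorname{ad}\Phi_0(\alpha,\alpha')\big|_S . \tag{3.5}$$

For an orthonormal basis of $V^*$ we have $\Gamma_i=C\gamma_i$. Here $\gamma_i$ are Dirac matrices with $\gamma_i^2=1$, acting trivially on the internal index, and $C$ is invertible and preserves chirality. Put $\Psi_\alpha=\Phi_\alpha C$. Rotations act on $S$ by multiples of $\gamma_i\gamma_j$, so (3.5) gives
$$\Psi_i\gamma_j-\Psi_j\gamma_i=2\tau\gamma_i\gamma_j\qquad(i\ne j),$$
where $\tau=0$ if and only if $\Phi_0=0$.

The operators $D_i=\Psi_i-\tau\gamma_i$ satisfy $D_i\gamma_j=D_j\gamma_i$. Multiplying on the right by $\gamma_j\gamma_i$ gives $D_i\gamma_i=-D_j\gamma_j$ for $i\neq j$. Three distinct indices then force $D_i=0$, so $\Psi_i=\tau\gamma_i$.

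For $\zeta\in\mathfrak z^*$ write $\Gamma_\zeta=CK_\zeta$. The right side of (3.5) vanishes whenever one argument is in $\mathfrak z^*$. We obtain first $\Psi_\zeta=\tau\gamma_1K_\zeta\gamma_1$, and then
$$\tau\,(K_\zeta\gamma_1K_{\zeta'}-K_{\zeta'}\gamma_1K_\zeta)=0\qquad(\zeta,\zeta'\in\mathfrak z^*).$$
Take $\zeta,\zeta'$ dual to $Z^{12},\tilde Z_{12}$, and apply this relation to $Q^1_1$. By (2.4), the first product annihilates $Q^1_1$ and the second does not. Hence $\tau=0$ and $\Phi=0$. ∎

In particular, the timelike and tachyonic $\kappa$-Poincaré r-matrices do not extend to r-matrices of $\epsilon(4|N)$ for $N\ge2$. This applies to Zakrzewski's non-triangular class $\mathcal N=6$, which appears in the N=2 list of [5].

## 4. Real super-Poincaré r-matrices

### 4.1. Arbitrary D and N

Consider the following data:

- a real number $\beta\neq0$;
- a subspace $L\subset E$, with orthonormal basis $u_i$ and orthogonal complement $L^\perp\subset E$;
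- a nonzero real subspace $U\subset S^+$, with orthonormal basis $q_a$;
- an Abelian subalgebra $\mathfrak t\subset\mathfrak o(L)\oplus\mathfrak o(L^\perp)$ preserving $U$.

Put
$$b_L=P_+\wedge h+\sum_iu_i\wedge n_{u_i},\qquad s_U=\sum_aq_a\otimes q_a,\qquad A_L=\mathbb RP_+\oplus n_L\oplus L^\perp\oplus\mathfrak z .$$
The algebra $A_L$ is Abelian, and $\mathfrak o(L)\oplus\mathfrak o(L^\perp)$ acts on it faithfully by rotations.

**Theorem 2.** *Up to Poincaré transformations, the real solutions of the CYBE with $s\neq0$ are exactly*
$$r=\beta\,(b_L+s_U)+\rho,\qquad\rho\in\mathcal R(\mathfrak t,A_L). \tag{4.1}$$

*Proof.* **i) The tensors (4.1) are solutions.** The tensor $b_L$ corresponds to the coboundary $\omega(x,y)=P_+^*([x,y])$ on the subalgebra spanned by $h,P_+,L,n_L$. For $r_0=b_L$ and $s=s_U$, both sides of (3.2) equal $\alpha(P_+)s_U$. So $b_L+s_U$ solves the CYBE. It is an extended Jordanian r-matrix of the kind introduced in [6].

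Let $\mathfrak k$ be the stabilizer of $U$ in $\mathfrak o(L)\oplus\mathfrak o(L^\perp)$. Then $b_L+s_U$ is invariant under $\mathfrak k\ltimes A_L$. The only case needing a computation is $n_u\cdot b_L=-P_+\wedge n_u+P_+\wedge n_u=0$ for $u\in L$. Now (3.1) applies.

In the remaining steps $r$ is any real solution with $s\ne0$, and $\mathfrak f,\omega,U,B$ are as in Lemma 1.

**ii) The carrier contains a boost.** Put $X=r_0(\alpha_0)$, and let $q\in U^{\mathbb C}$ be an eigenvector of $X$ with eigenvalue $\nu$. By (3.3) and (2.1),
$$2\operatorname{Re}\nu\;B(q,\bar q)=\alpha_0(\{q,\bar q\})>0,$$
so $\operatorname{Re}\nu\ne0$. Elliptic and parabolic elements of $\mathfrak o(V)$ have imaginary spectrum on $S$. Hence the Lorentz part of $X$ is conjugate to $\lambda h+R$, with $\lambda\neq0$ and $R\in\mathfrak o(E)$. After rescaling $X$, applying a Lorentz transformation and translating along $P_\pm$, we have
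$$X\in\mathfrak f,\qquad X-h\in\mathfrak o(E)\oplus E\oplus\mathfrak z .$$

The operator $\operatorname{ad}(X-h)$ commutes with $\operatorname{ad}h$ and has imaginary spectrum. The weights are therefore the real parts of the eigenvalues of $\operatorname{ad}X$. This has two consequences.

First, $\mathfrak f=\mathfrak f^{-1}\oplus\mathfrak f^0\oplus\mathfrak f^1$ and $U$ are graded by weight.

Second, *every cocycle of $\mathfrak f$ of nonzero weight, with values in $\mathbb R$ or in an ideal of $\mathfrak f$, is a coboundary.* Indeed, $X$ acts invertibly on the cocycles of that weight, and by Cartan's formula it acts on them as $d\,\iota_X$.

If necessary, apply a rotation by $\pi$ that exchanges $P_+$ and $P_-$, and change the sign of $X$. We may then assume $U\cap S^+\ne0$. By (2.3) and Lemma 1, $P_+\in\mathfrak f$.

**iii) $P_-$ is not in $\mathfrak f$.** Suppose that it is. Since $P_-$ commutes with $U$, (3.3) gives $\omega(P_-,P_+)=0$. Also
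$$\mathfrak f^{\pm1}=\mathbb RP_\pm\oplus n^\pm_{L_\pm}$$
for subspaces $L_\pm\subset E$ that are stable under $\mathfrak f^0$.

For $u\in L_+$ and $u'\in L_-$, the element $[n^+_u,n^-_{u'}]\in\mathfrak f^0$ maps $u$ to $2(u,u')u-2(u,u)u'$. Hence either $L_+=0$ or $L_-\subset L_+$, and in both cases one subspace contains the other. The rest of this step is symmetric in $\pm$, so assume $L_-\subset L_+$.

By (2.2), $I=\mathbb RP_+\oplus L_+\oplus\mathbb RP_-$ is an ideal of $\mathfrak f$, and the Minkowski product is nondegenerate on it. Define $\varphi:\mathfrak f\to I$ by
$$(\varphi(x),p)=\omega(x,p)\qquad(p\in I).$$
This map is onto because $\omega$ is nondegenerate. The cocycle identity for $\omega$ gives
$$\varphi([x,y])=[x,\varphi(y)]-[y,\varphi(x)]. \tag{4.2}$$

We claim that $\varphi$ is a coboundary. By ii), it suffices to treat its component $\varphi^0$ of weight zero. We have $\varphi^0(P_\pm)=0$, since $\omega(P_+,P_-)=0$. Moreover, there is $w\in L_+$ such that $\varphi^0(n^+_u)=(u,w)P_+$ for all $u\in L_+$. The cocycle $\psi=\varphi^0-[\,\cdot\,,w]$ therefore vanishes on $\mathfrak f^1$ and on $P_-$.

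For $x\in\mathfrak f^0$, identity (4.2) for $\psi$ gives $[n_u^+,\psi(x)]=0$ for all $u\in L_+$. As $\psi(x)\in L_+$, this means $\psi(x)=0$. For $u\in L_-$ the same identity now gives $[n^+_u,\psi(n^-_u)]=0$. As $\psi(n_u^-)\in\mathbb RP_-$, this means $\psi(n_u^-)=0$. So $\psi=0$, and the claim holds.

Thus $\varphi(x)=[x,p]$ for some $p\in I$, and $(\varphi(x),p)=0$ for all $x$. Surjectivity forces $p=0$. Then $\varphi=0$, which is a contradiction.

It follows that $U\cap S^-=0$, because for $0\ne q\in S^-$ the bracket $\{q,q\}$ is a nonzero multiple of $P_-$. Also $\mathfrak f^{-1}=0$, because an element $x=n^-_u+cP_-$ satisfies $[x,[x,P_+]]=2(u,u)P_-$.

**iv) The normal form.** We now have $U\subset S^+$, $\mathfrak f=\mathfrak f^0\oplus\mathfrak f^1$ and $\mathfrak f^1=\mathbb RP_+\oplus n_L$ for some $L\subset E$. For $x=\lambda h+R+v+z\in\mathfrak f^0$ and $u\in L$,
$$[x,P_+]=\lambda P_+,\qquad[x,n_u]=\lambda n_u+n_{Ru}-(u,v)P_+ .$$
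So $R$ preserves $L$. It also preserves $U$, because $x$ and $h$ do. Hence
$$\mathfrak f\subset\mathbb Rh\oplus L\oplus(\mathfrak k\ltimes A_L). \tag{4.3}$$

By ii), there is $\mu\in(\mathfrak f^1)^*$ with $\omega(x,y)=\mu([x,y])$ for all $x\in\mathfrak f$ and $y\in\mathfrak f^1$. Nondegeneracy gives $\mu(P_+)\ne0$, and we put $\beta=1/\mu(P_+)$. A translation by $w\in L$ preserves the grading and sends $n_u$ to $n_u-(u,w)P_+$. We use it to arrange $\mu(n_L)=0$.

Let $h^*$ and $u^*$ be the linear forms on $\mathfrak g_0$ giving the components $\lambda$ and $(u,v)$. For all $x\in\mathfrak f$ and $u\in L$ we then have
$$\omega(x,P_+)=h^*(x)/\beta,\qquad\omega(x,n_u)=-u^*(x)/\beta .$$
Equivalently, $r_0(h^*)=-\beta P_+$ and $r_0(u^*)=\beta n_u$. The tensor $\beta b_L$ has the same contractions. By (4.3), it follows that
$$\rho:=r_0-\beta b_L\in\Lambda^2(\mathfrak k\ltimes A_L).$$

For $x=X$, the right side of (3.3) is $\langle q,q'\rangle/\beta$. The left side is a linear operator applied to $B$, and all eigenvalues of this operator have real part $1$. So the solution $B=\langle\,,\rangle/\beta$ is unique, and $s=\beta s_U$.

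By (3.1), $\rho$ solves the CYBE. Lemma 2 brings it into $\mathcal R(\mathfrak t,A_L)$, with $\mathfrak t\subset\mathfrak k$, by a transformation that fixes $b_L+s_U$. ∎

The solutions with $s=0$ reduce to the bosonic problem. Write $r=r^P+\sum_IX_I\wedge Z_I+r^Z$, where $Z_I$ is a basis of $\mathfrak z$, $r^P$ and $X_I$ involve only Poincaré generators, and $r^Z\in\Lambda^2\mathfrak z$. Split the CYBE by degree in $\mathfrak z$. It then says that $r^P$ is triangular and that the $X_I$ commute and leave $r^P$ invariant.

### 4.2. The list for D=4

Here $S^+\cong\mathbb C^N$, and $h'$ acts as $\pm i/2$. The choice $\mathfrak t=\mathbb Rh'$ is possible exactly when $L$ is $0$ or $E$ and $U$ is a complex subspace. Theorem 2 therefore gives five families. In the tables, angle brackets denote linear spans.

| | $b_L$ | $\rho$ | $U$ | $\mathcal N$ |
|---|---|---|---|---|
| I | $P_+\wedge h$ | $\Lambda^2\langle P_+,P_1,P_2,\mathfrak z\rangle$ | any | 17 |
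| II | $P_+\wedge h+P_1\wedge e_+$ | $\Lambda^2\langle P_+,e_+,P_2,\mathfrak z\rangle$ | any | 9 |
| III | $b_{P_+}$ | $\Lambda^2\langle P_+,e_+,e'_+,\mathfrak z\rangle$ | any | 3, 8 |
| IV | $P_+\wedge h$ | $\Lambda^2\langle P_+,h',\mathfrak z\rangle+\langle P_1\wedge P_2\rangle$ | complex | 18 |
| V | $b_{P_+}$ | $\Lambda^2\langle P_+,h',\mathfrak z\rangle+\langle e_+\wedge e'_+\rangle$ | complex | 2, 7 |

**Table 1.** All real D=4 solutions $r=\beta(b_L+s_U)+\rho$ containing supercharges, for any N. Here $b_{P_+}=P_+\wedge h+P_1\wedge e_+-P_2\wedge e'_+$. The last column shows the classes of [1] that occur as bosonic parts.

The subspace $U$ is determined up to $U(N)$ by its dimension and its Kähler angles. The cosines of these angles are the singular values of the skew form $\langle iq,q'\rangle$ on $U$. Indeed, subspaces with the same data have orthonormal bases with the same Hermitean Gram matrix.

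These data are also invariants of $r$ under all automorphisms of the real superalgebra. The operator $i$ generates the centre of the associative algebra generated by $\mathfrak o(3,1)$ on $S$, so an automorphism preserves it up to sign. If the automorphism maps $U$ to $U'$, it preserves $\mathbb RP_+=\{U,U\}$. By (2.3) it is then a similarity from $U+iU$ to $U'+iU'$.

For N=2, put $q_a=(Q^a_1+\bar Q_{\dot1a})/\sqrt2$ and $q'_a=i(Q_1^a-\bar Q_{\dot1a})/\sqrt2$. The inequivalent subspaces $U$ have the bases
$$(q_1),\qquad(q_1,\ \cos\phi\;q_1'+\sin\phi\;q_2),\qquad(q_1,q_1',q_2),\qquad(q_1,q_1',q_2,q_2'), \tag{4.4}$$
where $0\le\phi\le\pi/2$. A parameter corresponding to $\phi$ appears in the unimodular Jordanian solutions of [8].

The N=2 list of [5] uses the fermionic term $\chi\,Q^1_1\wedge\bar Q_{\dot11}+\chi'\,Q^2_1\wedge\bar Q_{\dot12}$ with $\chi,\chi'=0,\pm1$. Comparison with Table 1 shows the following.

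- That term covers only the two complex subspaces in (4.4).
- The choice $\chi\chi'=-1$ never gives a solution, because $s_U$ is semidefinite.
- The class $\mathcal N=18$, absent from the real lists of [4, 5], has a real superextension already for N=1.
- Terms in $P_+\wedge\mathfrak z$ are allowed in every family.

Applying the bracket to the two legs of (4.1) gives $\beta(\dim U-2-2\dim L)P_+$. So $r$ is unimodular exactly when $\dim U=2+2\dim L$, in agreement with [7, 8]. For N=1, the setting of [9], the real unimodular super-Poincaré solutions containing supercharges are therefore exactly the families I and IV with $U=S^+$.

## 5. (Pseudo)real super-Euclidean r-matrices

### 5.1. Arbitrary D and N

**Theorem 3.** *Let $V$ be Euclidean and let $\theta$ be any conjugation or pseudoconjugation. Up to translations, the (pseudo)real solutions of the CYBE are exactly the tensors*
$$r=\rho+s,\qquad\rho\in\mathcal R(\mathfrak t,V\oplus\mathfrak z), \tag{5.1}$$
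*where $\mathfrak t\subset\mathfrak o(V)$ is Abelian and $s$ is a (pseudo)real, $\mathfrak t$-invariant symmetric tensor whose image $U$ satisfies $\{U,U\}=0$.*

*Proof.* For (5.1) both sides of (3.2) vanish, so these tensors are solutions.

Conversely, Lemma 2 lets us assume $r_0\in\mathcal R(\mathfrak t,V\oplus\mathfrak z)$. Its carrier is $\mathfrak f'\oplus\mathfrak f''$, where $\mathfrak f'$ projects onto $\mathfrak t$ and $\omega$ is nondegenerate on $\mathfrak f''$. The space $U$ is stable under $\theta$ and $\mathfrak t$. Hence $\{U,U\}$ is the complexification of a $\mathfrak t$-stable real subspace $W\subset\mathfrak f\cap(V\oplus\mathfrak z)$.

Translations commute with $U$, so (3.3) gives $\omega(\mathfrak f'',W)=0$. Since $[\mathfrak t,W]\subset W\cap\mathfrak f''$, we get $[\mathfrak t,W]=0$.

For each $x\in\mathfrak f$, the right side of (3.3) is therefore a $\mathfrak t$-invariant form on $U$. The left side lies in the image of the action of $\mathfrak t$ on forms. This action is semisimple, so both sides vanish. Thus $s$ is $\mathfrak t$-invariant and $\omega(\mathfrak f,W)=0$, which gives $W=0$. ∎

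### 5.2. The list for D=4

It remains to find the possible spaces $U$ in $\epsilon(4|N)$.

**Lemma 3.** *Let $U\subset S$ be $\theta$-stable with $\{U,U\}=0$. For a conjugation, $U=0$. For the pseudoconjugation and $N\ge2$, a transformation in $GL(N;\mathbb R)$ brings $U$ into the Abelian space*
$$\langle Q^1_1,\ Q^1_2,\ \bar Q_{\dot12},\ \bar Q_{\dot22}\rangle. \tag{5.2}$$
*For N=1, $U$ is zero or one of the two chiral parts of $S$.*

*Proof.* Write $q=\lambda^\alpha_aQ^a_\alpha+\mu^{\dot\alpha a}\bar Q_{\dot\alpha a}$. By (2.4), $\{q,q\}=0$ means that the $2\times N$ matrices $\lambda,\mu$ have rank at most one and that $\lambda\mu^T=0$.

The left chiral projection of $U$ is thus a $\theta$-stable space of matrices of rank at most one. Suppose that it contains $u\otimes a\ne0$. By (2.5) it also contains $u\otimes a+ju\otimes ca$. The vectors $u$ and $ju$ are independent, so $ca$ is proportional to $a$. This is impossible if $c^2=-1$.

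For the pseudoconjugation, $a$ may be taken real, and the projection contains $\mathbb C^2\otimes a$. The rank condition then forces it to equal $\mathbb C^2\otimes a$. Likewise, the right projection is zero or $\mathbb C^2\otimes b$ with $b$ real.

If both projections are nonzero, some $q\in U$ has $\lambda\ne0$ and $\mu\ne0$, and so $a\cdot b=0$. The group $GL(N;\mathbb R)$ acts transitively on such pairs. For N=1 there are none. ∎

For N=2 this shows that the abstract conjugation defined at the start of Sect. 3.4 of [5] admits no real r-matrix containing supercharges. The list in Sect. 5.2.2 of [5] uses a different constraint, which involves Hermitean conjugation in a realization and relates the two chiralities. That constraint is not a real form in the sense of Sect. 2.1.

For the pseudoconjugation, abbreviate $Q_\alpha=Q^1_\alpha$ and $\bar Q_{\dot\alpha}=\bar Q_{\dot\alpha2}$. Let $T_L,T_R$ generate a maximal torus of $\mathfrak o(4)$, where $T_L$ has eigenvalues $\pm i/2$ on $Q_1,Q_2$ and $T_R$ has eigenvalues $\pm i/2$ on $\bar Q_{\dot1},\bar Q_{\dot2}$. Choose the axes so that $T_L+T_R$ rotates the $(1,2)$-plane.

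On $V$, on $\Lambda^2V$ and on the symmetric square of (5.2), the eigenvalues of $xT_L+yT_R$ are among $0$, $\pm ix$, $\pm iy$ and $i(\pm x\pm y)/2$. Only the lines $x=0$, $y=0$ and $x=\pm y$ have more invariants than the whole torus, and the last two lines are conjugate. This gives Table 2.

| $\mathfrak t$ | $\rho$ | $s$ is a pseudoreal combination of | # |
|---|---|---|---|
| $0$ | $\Lambda^2(V\oplus\mathfrak z)$ | $Q_\alpha\wedge Q_\beta,\ \bar Q_{\dot\alpha}\wedge\bar Q_{\dot\beta},\ Q_\alpha\wedge\bar Q_{\dot\beta}$ | 10 |
| $T_L+T_R$ | $\Lambda^2\langle T_L+T_R,P_3,P_4,\mathfrak z\rangle+\langle P_1\wedge P_2\rangle$ | $Q_1\wedge Q_2,\ \bar Q_{\dot1}\wedge\bar Q_{\dot2},\ Q_1\wedge\bar Q_{\dot2},\ Q_2\wedge\bar Q_{\dot1}$ | 4 |
| $T_L$ | $\Lambda^2\langle T_L,\mathfrak z\rangle+(\Lambda^2V)^{T_L}$ | $Q_1\wedge Q_2,\ \bar Q_{\dot\alpha}\wedge\bar Q_{\dot\beta}$ | 4 |
| $T_R$ | $\Lambda^2\langle T_R,\mathfrak z\rangle+(\Lambda^2V)^{T_R}$ | $Q_\alpha\wedge Q_\beta,\ \bar Q_{\dot1}\wedge\bar Q_{\dot2}$ | 4 |
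| $T_L,T_R$ | $\Lambda^2\langle T_L,T_R,\mathfrak z\rangle+\langle P_1\wedge P_2,\,P_3\wedge P_4\rangle$ | $Q_1\wedge Q_2,\ \bar Q_{\dot1}\wedge\bar Q_{\dot2}$ | 2 |

**Table 2.** All pseudoreal r-matrices of $\epsilon(4|N)$, $N\ge2$, up to Euclidean and internal transformations. The last column counts the real parameters in $s$. The triangular N=1 solutions are obtained by setting $\mathfrak z=0$ and keeping supercharges of one chirality.

The pseudoreal N=2 fermionic terms found in [5] are those of the last row. The first row contains the constant non-anticommutative deformation of Seiberg [12].

## 6. Final remarks

Theorems 2 and 3 give all (pseudo)real triangular r-matrices containing supercharges, in Lorentzian and Euclidean signature and for all D ≥ 3 and N. For $\epsilon(4|N)$ with $N\ge2$, Theorem 1 shows that the tables remain complete when the modified CYBE is allowed. The normal forms are exhaustive, although different values of $\rho$ may give equivalent r-matrices.

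We have not classified the non-triangular r-matrices that exist for N=1 or for a reduced set of central charges, nor the cobrackets that are not coboundaries. The complex and Kleinian triangular cases also remain open. Theorem 1 and Lemma 1 hold there, but positivity and compactness, on which Sects. 4 and 5 rest, are not available.

## Appendix A. Twists

A twist quantizing $r$ is an even counital element $F=1+O(\hbar)$ such that
$$F_{12}(\Delta\otimes\mathrm{id})F=F_{23}(\mathrm{id}\otimes\Delta)F,\qquad F_{21}-F=\hbar r+O(\hbar^2).$$
Twists can be applied successively. The exponential of an even two-tensor of order $\hbar$ in supercommuting primitive elements is a twist. The Euclidean solutions (5.1) are therefore quantized by
$$F=e^{-\hbar\rho'/2}\,e^{-\hbar(\rho''+s)/2},$$
because the right factor leaves the carrier of $\rho'$ primitive.

For the Lorentzian solutions (4.1) we combine known factors, following the subordination method of [2, 3]. Put $\xi=\hbar\beta$ and $\sigma=\ln(1+\xi P_+)$. The Jordanian twist $F_J=e^{h\otimes\sigma}$ gives a coproduct $\Delta_J$ for which $\sigma$ is primitive and
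$$\Delta_J(n_u)=n_u\otimes e^\sigma+1\otimes n_u,\qquad\Delta_J(q)=q\otimes e^{\sigma/2}+1\otimes q\quad(q\in U).$$
The element $F_E=\exp(\xi\sum_in_{u_i}\otimes u_i)$ is a twist for $\Delta_J$ [13]. For $u\in L$, conjugation by $F_E$ adds $-\xi\,n_u\otimes P_+$ to $\Delta_J(n_u)$, which makes $n_u$ primitive.

For each $q_a$ we use the odd factor of the $\mathfrak{osp}(1|2)$ twist of [14]. It can be checked as follows. Put
$$y_a=\frac{\sqrt{2\xi}\;q_a}{1+e^{\sigma/2}},\qquad t=y_a^2=\tanh\frac\sigma4 .$$
Fix $a$, and let the subscripts $1,2,3$ denote tensor legs of $y=y_a$ and $t$. With $G=1-y_1y_2$,
$$\Delta_J(y)=\frac{(1+t_2)y_1+(1-t_1)y_2}{1+t_1t_2}=G^{-1}(y_1+y_2).$$
Hence both sides of the cocycle equation for $G$ equal $1-y_1y_2-y_1y_3-y_2y_3$.

The element $1+t\otimes t$ equals $\Delta_J(k)/(k\otimes k)$ with $k=\cosh(\sigma/4)$, and $\sigma$ commutes with all $y_a$. So $G$ remains a twist after multiplication by any power of $1+t\otimes t$. The factors for different $a$ commute with each other and with $F_E$, and the same holds for their images in the triple tensor product. Therefore $F_SF_E$ is a twist for $\Delta_J$, where
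$$F_S=\prod_a\frac{1-y_a\otimes y_a}{\sqrt{1+t\otimes t}}=\exp\Big(-\frac{\arctan\sqrt{t\otimes t}}{\sqrt{t\otimes t}}\sum_ay_a\otimes y_a\Big).$$
The second form follows from $(y_a\otimes y_a)^2=-t\otimes t$. It shows that $F_S$ is invariant under orthogonal transformations of $U$.

After twisting by $F_SF_EF_J$, the element $\sigma$ and all elements of $\mathfrak t$, $n_L$, $L^\perp$ and $\mathfrak z$ are thus primitive. Let $\hat\rho'$ be obtained from $\rho'$ by replacing $P_+$ with $\sigma/\xi$. Then
$$F=e^{-\hbar\hat\rho'/2}\,e^{-\hbar\rho''/2}\,F_S\,F_E\,F_J$$
is a twist, and its first-order term gives (4.1).

## References

[1] S. Zakrzewski, *Poisson structures on the Poincaré group*, arXiv:q-alg/9602001.

[2] V.N. Tolstoy, *Twisted quantum deformations of Lorentz and Poincaré algebras*, arXiv:0712.3962.

[3] A. Borowiec, J. Lukierski and V.N. Tolstoy, *New twisted quantum deformations of D=4 super-Poincaré algebra*, arXiv:0803.4167.

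[4] A. Borowiec, J. Lukierski, M. Mozrzymas and V.N. Tolstoy, *N=1/2 deformations of chiral superspaces from new quantum Poincaré and Euclidean superalgebras*, arXiv:1112.1936.

[5] A. Borowiec, J. Lukierski and V.N. Tolstoy, *Real and pseudoreal forms of D=4 complex Euclidean (super)algebras and super-Poincaré/super-Euclidean r-matrices*, arXiv:1510.09125.

[6] V.N. Tolstoy, *Chains of extended Jordanian twists for Lie superalgebras*, arXiv:math/0402433.

[7] S.J. van Tongeren, *Unimodular jordanian deformations of integrable superstrings*, arXiv:1904.08892.

[8] R. Borsato and S. Driezen, *All Jordanian deformations of the $AdS_5\times S^5$ superstring*, arXiv:2212.11269.

[9] J. Cabello Gil and S.J. van Tongeren, *Gauge theory on Lorentzian twist-noncommutative superspace*, arXiv:2612.29540.

[10] V.G. Drinfeld, Soviet Math. Dokl. **27** (1983) 68.

[11] B.-Y. Chu, Trans. Amer. Math. Soc. **197** (1974) 145; A. Lichnerowicz and A. Medina, Lett. Math. Phys. **16** (1988) 225.

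[12] N. Seiberg, *Noncommutative superspace, N=1/2 supersymmetry, field theory and string theory*, arXiv:hep-th/0305248.

[13] P.P. Kulish, V.D. Lyakhovsky and A.I. Mudrov, *Extended jordanian twists for Lie algebras*, arXiv:math/9806014.

[14] A. Borowiec, J. Lukierski and V.N. Tolstoy, *Basic twist quantization of osp(1|2) and κ-deformation of D=1 superconformal mechanics*, arXiv:hep-th/0301033.
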